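# The O(n) loop model on random quadrangulations via a Cauchy matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained derivation of the phase diagram of the rigid $O(n)$ loop model on random quadrangulations, found by Borot, Bouttier and Guitter and completed by Budd and Chen. The fixed point condition of the gasket decomposition is treated as a linear system with a matrix of Cauchy type. Its solution expresses the partition function as a sum of four products of two auxiliary sequences, attached to the loop weights $n$ and $-n$. The critical line follows from Pringsheim's theorem, and all four perimeter exponents are read off this one formula. We also recover the conditional classification of exponents for non-rigid loops.

## 1. Introduction and main results

### 1.1. General introduction

Decorating a random planar map with loops is a classical way of changing its universality class. The resulting $O(n)$ models were first solved by matrix integrals [1,2]. Borot, Bouttier and Guitter [3] then showed that erasing the interior of the outermost loops leaves an ordinary bipartite map, the *gasket*, whose face weights obey a fixed point condition. They deduced that the dense and dilute critical points produce maps with large faces in the sense of Le Gall and Miermont [4], and they computed the phase diagram for *rigid* loops. This diagram is the input of much later work, see for instance [5–7]. Our aim is to prove it by elementary means.

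### 1.2. Previous treatments of the rigid loop model

The existing proof has three parts. In [3], the fixed point condition is turned into a non-local Riemann–Hilbert problem for the resolvent. This problem is solved with theta functions, and the phases are identified from the edge behavior of the spectral density. That does not yet tell for which weights the partition function is finite. Budd [8] proved that any admissible solution of the fixed point condition comes from a well-defined model, by means of a peeling exploration and of ricocheted random walks. Finally Chen, in the appendix of [8], established when such a solution exists.

Here we solve the model as a formal power series and then locate its first positive singularity. Questions of existence, uniqueness and positivity of a solution therefore never arise. Elliptic functions play no role in proving finiteness or in finding the exponents. They serve only to put the generic critical line in closed form.

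Several ingredients are borrowed.

- The gasket decomposition and the parameter $\tau$ come from [3], and our linear system is a matrix form of the integral equation in Section 5 of that paper. Our Section 5 follows the self-consistency argument of its Section 4. We reprove what we use.
- The sequence $P^+$ below counts pointed configurations. Such series appear in [8,9], and $P^+$ at $\tau=1$ is the function $h^\downarrow_{n/2}$ of [8].
- The eigenvectors in Section 4.3 are analogous to those of Budd's work on winding angles [10].
- Differentiating the resolvent of a kernel whose derivative has rank one is a standard device for integrable operators [11,12].

### 1.3. Overview of the paper

Let $F_p^{\rm loop}$ be the partition function with a boundary of length $2p$, defined in Section 2.1. In the rigid model it involves a weight $n$ per loop, $g$ per empty square and $h$ per visited square. For $0<n<2$ we write $n=2\cos\pi b$ with $0<b<1/2$, and we set

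$$r=\frac gh,\qquad r^*=\frac{3}{2(b^2-2b+3)}.$$

• **Phase diagram for rigid loops.** *Let $0<n<2$, $g\ge0$ and $h>0$. There is a function $h_c(r)>0$ such that, for each $p\geq1$, $F_p^{\rm loop}$ is finite if and only if $h\le h_c(r)$. In that case there are $C,\mathcal A>0$ such that*

$$F_p^{\rm loop}\sim C\,\mathcal A^p\,p^{-a}\qquad(p\to\infty),\tag{1.1}$$

*with the following exponents.*

| parameters | phase | $a$ |
|---|---|---|
| $h<h_c(r)$ | subcritical | $3/2$ |
| $h=h_c(r)$, $r>r^*$ | generic critical | $5/2$ |
| $h=h_c(r)$, $r<r^*$ | dense | $2-b$ |
| $h=h_c(r)$, $r=r^*$ | dilute | $2+b$ |

*The critical line $h=h_c(r)$ is of class $C^2$, and along it $g$ increases with $r$ from $0$ to $1/12$. For $r\le r^*$ it is the arc of parabola*

$$g=\frac{3}{2+b^2}\Big(h-\frac{2-n}{2b^2}\,h^2\Big),\tag{1.2}$$

*which ends at the dilute point*

$$g^*=\frac{3b^2(2-b)^2}{2(2-n)(b^2-2b+3)^2},\qquad h^*=\frac{b^2(2-b)^2}{(2-n)(b^2-2b+3)}.\tag{1.3}$$

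*For $r>r^*$ it is given parametrically by (4.7) and (4.8). The face degrees of the gasket have a fat tail exactly in the dense and dilute phases, and there $\mathcal A=1/h$.*

When loops may turn, a visited square has weight $h_1$ if the loop goes straight and $h_2$ if it turns. The statement is then conditional on (1.1), as it is in [3].

• **Exponents for general loops.** *Let $n>0$, $g,h_1,h_2\ge0$ and $h_1+h_2>0$. Suppose that the $F_p^{\rm loop}$ are finite and satisfy (1.1). Then $3/2\le a\le5/2$. If both inequalities are strict, then $\mathcal A=1/(h_1+2h_2)$ and*

$$n=2\sin\pi(a-3/2)\ \text{ if } h_1>0,\qquad n=\sin\pi(a-3/2)\ \text{ if } h_1=0.\tag{1.4}$$

For $h_1>0$, this means $a=2\pm b$.

Section 2 contains the combinatorics. Section 3 solves the rigid model and finds its domain of convergence. Section 4 makes the critical line explicit and derives the exponents. Section 5 treats general loops, and Section 6 gathers some final remarks.

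## 2. The O(n) loop model on quadrangulations: combinatorics

### 2.1. Definition of the model

A *map with a boundary of length $2p$* is a rooted bipartite planar map whose external face, lying to the right of the root edge, has degree $2p$. Separating vertices are allowed. A *configuration* is such a map in which all internal faces are squares, together with a set of disjoint unoriented simple cycles of the dual map that avoid the external face. These cycles are the loops.

Each loop has weight $n$. A square has weight $g$ if it is empty, $h_1$ if a loop crosses two opposite sides, and $h_2$ if a loop crosses two consecutive sides. We also give a weight $u$ to each vertex. The total weight of all configurations is $F_p^{\rm loop}(u;g,h_1,h_2)$, with $F_0^{\rm loop}=u$ for the map reduced to a vertex. Unless otherwise stated, $u=1$. The rigid model is the case $h_1=h$, $h_2=0$.

### 2.2. The gasket decomposition

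The open squares visited by a loop and the open edges it crosses form an annulus. The complement of this annulus in the sphere has two connected components. The outer one contains the external face, and is a map with one new face, of some degree $2k\ge2$. The inner one is a configuration with a boundary of some length $2k'\ge0$. Both lengths are even because the map is bipartite.

The visited squares, glued only along the crossed edges, form a *ring* with $2k$ outer sides and $2k'$ inner sides. We let $A_{k,k'}$ be the total weight in $h_1,h_2$ of such rings with one marked outer side. For rigid loops, $A_{k,k'}=h^{2k}\delta_{k,k'}$.

Performing this cut along all outermost loops leaves a loopless map with the same boundary, the gasket. Each of its internal faces is either an empty square or a hole that contained a ring and an inner configuration.

Choose once and for all a side in each internal face of each rooted map, and an inner side in each marked ring that has one. The first choice marks the rings and the second roots the inner configurations. Conversely, any face of degree $2k$ can be filled, in a unique way respecting these choices, by any marked ring of outer length $2k$ and any configuration of matching boundary length. The decomposition is thus a bijection. Each vertex belongs either to the gasket or to exactly one inner configuration.

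Let $F_p(u;g_1,g_2,\dots)$ count loopless maps with a boundary of length $2p$, with weights $u$ per vertex and $g_k$ per internal face of degree $2k$. The bijection gives the fixed point condition

$$F_p^{\rm loop}=F_p(u;g_1,g_2,\dots),\qquad g_k=g\,\delta_{k,2}+n\sum_{k'\ge0}A_{k,k'}F_{k'}^{\rm loop}.\tag{2.1}$$

It holds for formal series, and also in $[0,\infty]$ for non-negative weights.

### 2.3. Reminders on bipartite maps

We use one classical enumeration result [13,14]:

$$\partial_uF_p=\binom{2p}{p}R^p,\qquad R=u+\varphi(R),\qquad \varphi(R)=\frac12\sum_{k\ge1}g_k\binom{2k}{k}R^k.\tag{2.2}$$

Here $R$ is the power series solution, which has non-negative coefficients and vanishes at $u=0$. Let us set

$$\tau=4R,\qquad c_k=\binom{2k}{k}\Big(\frac\tau4\Big)^k,\qquad s_k=\delta_{k,1}-g_k.$$

Integrating (2.2) with $du=(1-\varphi'(R))\,dR$, we obtain

$$u=\frac12\sum_{k\ge1}c_ks_k,\qquad F_p=\frac12\sum_{k\ge1}\frac{k\,c_pc_k}{p+k}\,s_k.\tag{2.3}$$

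## 3. Solution of the rigid loop model

### 3.1. Two auxiliary sequences

In this Section, $0<n<2$, sequences are indexed by the positive integers, and $\langle x,y\rangle=\sum_{k\geq 1} x_ky_k$. We regard $\tau$ as a free variable and write $\theta=\tau\,d/d\tau$. Eq. (2.3) suggests introducing the matrices

$$L_{pk}=\frac{p\,c_pc_k}{2(p+k)},\qquad M=L^{T},\qquad D={\rm diag}(1,2,3,\dots),$$

and the two sequences

$$P^\pm=(1\mp nL)^{-1}c=\sum_{j\ge0}(\pm nL)^jc.\tag{3.1}$$

At $\tau=1$, Euler's beta integral gives

$$\sum_{k\ge0}\frac{p\,c_pc_k}{p+k}=p\,c_p\int_0^1\frac{t^{p-1}\,dt}{\sqrt{1-t}}=1.$$

The rows of $L$ therefore sum to at most $1/2$, and $P_p^+(1)\le(1-n/2)^{-1}$. The series $P_p^+(\tau)$ has non-negative coefficients, which dominate those of $P_p^-(\tau)$ in absolute value. Both are thus analytic for $|\tau|<1$ and continuous for $|\tau|\le1$. For $0<\tau\le1$, $P^\pm$ is the unique bounded solution of

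$$P_p^\pm=c_p\Big(1\pm\frac n2\sum_{k\ge1}\frac{p}{p+k}\,c_kP_k^\pm\Big).\tag{3.2}$$

We set $N^\pm=1\pm\frac n2\langle c,P^\pm\rangle$ and $N=N^+$. These functions are analytic for $|\tau|<1$. Since $P_k^+\ge c_k$ and $c_k(1)^2\sim1/(\pi k)$, we have $N\to\infty$ as $\tau\uparrow1$.

• **Differential system.** *We have $N^-=1/N$ and*

$$\theta P_p^+=p\,N^2P_p^-,\qquad\theta P_p^-=p\,N^{-2}P_p^+.\tag{3.3}$$

To prove this we work with formal series in $\tau$. Since $\tau^{p+k}$ divides $L_{pk}$, all sums below converge coefficientwise and $1\pm nL$ is invertible. By inspection,

$$L+M=\tfrac12\,c\,c^T,\qquad DM=LD,\qquad\theta L=\tfrac12(Dc)\,c^T.\tag{3.4}$$

The first identity turns $(1\mp nL)P^\pm=c$ into

$$(1\pm nM)P^\pm=N^\pm c.$$

Pairing the upper equation with $P^-$ gives $\langle c,P^+\rangle=N^+\langle c,P^-\rangle$, which is $N^+N^-=1$. Next, we multiply the displayed equation by $D$, and separately we differentiate $(1\mp nL)P^\pm=c$. The other two identities in (3.4) give

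$$(1\pm nL)\,DP^\pm=N^\pm Dc,\qquad(1\mp nL)\,\theta P^\pm=N^\pm Dc.$$

Hence $\theta P^\pm=(N^\pm/N^\mp)\,DP^\mp$, which is (3.3).

Let us draw some consequences. First, $P_p^-$ increases from $0$, so $0<P_p^-\le P_p^+$ on $(0,1]$. Second, the Wronskians $W_{kp}=p\,P_k^+P_p^--k\,P_k^-P_p^+$ vanish at $\tau=0$ and satisfy

$$\theta W_{kp}=(p^2-k^2)\,N^{-2}P_k^+P_p^+.\tag{3.5}$$

In particular $W_{12}>0$ on $(0,1]$. Third, the ratio

$$\rho(\tau)=\frac{P_1^+}{2P_2^+}\qquad\text{satisfies}\qquad\theta\rho=-\frac{N^2W_{12}}{2(P_2^+)^2}<0.\tag{3.6}$$

Since $P_p^\pm\sim c_p$ as $\tau\to0$, this ratio decreases strictly from $+\infty$ to $\rho(1)$. Finally, dominated convergence in (3.2) gives

$$P_p^\pm\sim N^{\pm1}\frac{\tau^p}{\sqrt{\pi p}}\qquad(p\to\infty,\ 0<\tau<1).\tag{3.7}$$

### 3.2. Solution of the fixed point condition

We fix $r\ge0$ and move along the ray $g=rh$. By Euler's relation, a configuration with $m$ squares has $m+p+1$ vertices, so

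$$f_p(h):=h^{p+1}F_p^{\rm loop}(1;rh,h,0)=F_p^{\rm loop}(h;r,1,0).$$

This is a power series in $h$ with non-negative coefficients, divisible by $h^{p+1}$.

We apply (2.1) to the right-hand side, for which $u=h$ and $g_k=r\delta_{k,2}+nf_k$. These may be substituted in (2.2) and (2.3) as formal series in $h$. Indeed $g_1=O(h^2)$, and there are finitely many maps with given numbers of vertices and of bivalent faces. We get $\tau=4h+O(h^2)$, so we may take $\tau$ as the formal variable. With $\sigma=(1,-r,0,0,\dots)$, Eq. (2.3) becomes the linear system

$$s=\sigma-nf,\qquad f=Ms,\qquad h=\tfrac12\langle c,s\rangle.\tag{3.8}$$

Thus $(1+nM)s=\sigma$. Since $c=(1+nL)P^-$, we have $\langle c,s\rangle=\langle P^-,\sigma\rangle$. Together with (3.3) this gives

$$h=H(\tau):=\tfrac12\big(P_1^--rP_2^-\big),\qquad\theta H=\frac{P_1^+-2rP_2^+}{2N^2}.\tag{3.9}$$

Differentiating (3.8), with $\theta M=\frac12c\,(Dc)^T$, we find

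$$\theta f=\tfrac12\langle Dc,s\rangle\,c-nM\theta f,\qquad\theta h=\tfrac12\langle Dc,s\rangle-\tfrac n2\langle c,\theta f\rangle.$$

Eliminating $\langle Dc,s\rangle$ and using $L+M=\frac12cc^T$, we get $\theta f=c\,\theta h+nL\,\theta f$. In other words,

$$\theta f_p=P_p^+\,\theta H,\qquad\text{that is,}\qquad\frac{df_p}{dh}=P_p^+.\tag{3.10}$$

By (3.9) and (3.5), $P_p^+\theta H$ is an exact derivative. We arrive at our main formula:

$$\boxed{\,f_p=\frac{p\,P_1^+P_p^--P_1^-P_p^+}{2(p^2-1)}-r\,\frac{p\,P_2^+P_p^--2P_2^-P_p^+}{p^2-4}\,}\qquad(p\ge3).\tag{3.11}$$

### 3.3. The domain of convergence

Let $\tau_c=1$ if $r\le\rho(1)$. Otherwise let $\tau_c\in(0,1)$ be the unique solution of $\rho(\tau_c)=r$. We define

$$h_c(r)=H(\tau_c).$$

By (3.6) and (3.9), and since $H'(0)=1/4$, we have $H'>0$ on $[0,\tau_c)$. The inverse function $\tau(h)$ is therefore real analytic on $[0,h_c)$ and continuous on $[0,h_c]$.

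• **Finiteness criterion.** *For each $p\ge1$, the series $f_p(h)$ converges if and only if $h\le h_c(r)$. Eq. (3.11) then holds numerically with $\tau=\tau(h)$.*

Indeed, (3.10) shows that $f_p$ is the Taylor series at $0$ of

$$h\mapsto\int_0^hP_p^+(\tau(h'))\,dh',$$

a function that is analytic on $[0,h_c)$ and bounded. By Pringsheim's theorem [15, Theorem IV.6], a series with non-negative coefficients is singular at its radius of convergence. The radius of $f_p$ is thus at least $h_c$, and the formal identities above hold on $[0,h_c)$. Finiteness and (3.11) extend to $h=h_c$ by monotone convergence.

On the other hand, (3.3), (3.9) and (3.10) give

$$\frac{d^2f_p}{dh^2}=\frac{2p\,N^4P_p^-}{P_1^+-2rP_2^+}.$$

This tends to $+\infty$ as $h\uparrow h_c$: the denominator tends to $0$ if $\tau_c<1$, and $N\to\infty$ if $\tau_c=1$. So the radius of convergence is exactly $h_c$.

## 4. Exact phase diagram of the rigid loop model

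It remains to evaluate $P^\pm$. We shall exhibit the answers and check them with the following property.

### 4.1. A reflection property

Fix $0<\tau\le1$ and let $\Omega=\mathbf C\setminus[1/\tau,\infty)$.

• **Reflection property.** *Let $G(X)=\sum_{p\ge1}G_pX^p$ have real coefficients. Assume that $G$ is holomorphic in $\Omega$, continuous up to each side of $(1/\tau,\infty)$, bounded at infinity, and $O(|1-\tau X|^{-1})$ near $1/\tau$. Assume also that, for some bounded sequence $(v_k)_{k\ge0}$,*

$$-{\rm Re}\,G(1/y+{\rm i}0)=v(y):=\sum_{k\ge0}v_ky^k\qquad(0<y<\tau).$$

*Then $G_p=v_0c_p+2\sum_{k\ge1}L_{pk}v_k$.*

To see this, we apply Cauchy's formula to $\sqrt{1-\tau X}\,G(X)/X$ and collapse the contour onto the cut. The growth conditions remove the contributions of $1/\tau$ and of infinity. Parametrizing the cut by $1/y$, we get for small $X$

$$\sqrt{1-\tau X}\;G(X)=\frac X\pi\int_0^\tau\sqrt{\frac\tau y-1}\;\frac{v(y)\,dy}{1-yX}=\sum_{j\ge1}\sum_{k\ge0}d_{j+k}\,v_k\,X^j.$$

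Here $d_m=\frac1\pi\int_0^\tau y^{m-1}\sqrt{\tau/y-1}\,dy=c_m/(2m-1)$ is a summable sequence. We now multiply by $(1-\tau X)^{-1/2}=\sum_{j\ge0}c_jX^j$. The claim reduces to

$$\sum_{j=1}^pd_{j+k}\,c_{p-j}=\frac{p\,c_pc_k}{p+k}.$$

This sum telescopes. Indeed, $(m+1)c_{m+1}=\tau(m+\frac12)c_m$ shows that its $j$-th term is $t_{j-1}-t_j$, where $t_j=\frac{p-j}{p+k}\,c_{k+j}c_{p-j}$.

### 4.2. Non-generic critical line

Take $\tau=1$ and $0<\beta<1$, and consider

$$G(X)=\frac{\cosh\big(2\beta\,{\rm artanh}\sqrt X\big)-1}{1-\cos\pi\beta}=\frac{2\beta^2}{1-\cos\pi\beta}\Big(X+\frac{2+\beta^2}{3}X^2+\cdots\Big).\tag{4.1}$$

This function is holomorphic in $\Omega$ and bounded at infinity. As $X\to1$, it is equivalent to a positive multiple of $(1-X)^{-\beta}$. By the transfer theorem [15, Corollary VI.1], $G_p$ is equivalent to a positive multiple of $p^{\beta-1}$, and in particular is bounded.

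On the cut, ${\rm artanh}(y^{-1/2}+{\rm i}0)={\rm artanh}\sqrt y+{\rm i}\pi/2$. It follows that

$$-{\rm Re}\,G(1/y+{\rm i}0)=1-\cos(\pi\beta)\,G(y).$$

By the reflection property, the coefficient sequence satisfies $G=c-2\cos(\pi\beta)LG$. It is therefore $P^+(1)$ for $\beta=1-b$, and $P^-(1)$ for $\beta=b$. In particular,

$$P_p^+(1)\sim C_+\,p^{-b},\qquad P_p^-(1)\sim C_-\,p^{b-1},\qquad C_\pm>0.\tag{4.2}$$

The first two coefficients in (4.1) give

$$\rho(1)=\frac{3}{2(2+(1-b)^2)}=r^*,\qquad H(1)=\frac{2b^2}{2-n}\Big(1-\frac{2+b^2}{3}\,r\Big).\tag{4.3}$$

For $r\le r^*$ the critical line is $h=H(1)$. Substituting $r=g/h$ yields (1.2), and taking $r=r^*$ yields (1.3).

### 4.3. Generic critical line

Now let $0<\tau<1$. We use the Jacobi functions of modulus $\tau$, with quarter periods $K,K'$ and nome $q=e^{-\pi K'/K}$. The map $X=\tau\,{\rm sn}^2w$ identifies $\Omega$ with the strip $|{\rm Im}\,w|<K'$, taken modulo $w\mapsto-w$ and $w\mapsto w+2K$. If $y=\tau\,{\rm sn}^2t$ with $0<t<K$, the points $t\pm{\rm i}K'$ correspond to the two sides of $1/y$.

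For $m\ge1$, set $\omega_m=m\pi/K$ and

$$e_m(X)=\frac{{\rm sn}\,w}{{\rm cn}\,w\;{\rm dn}\,w}\,\sin\omega_mw=\frac{\omega_m}{\tau}\Big(X+\frac{4(1+\tau^2)-\omega_m^2}{6\tau}X^2+\cdots\Big).\tag{4.4}$$

As a function of $w$, $e_m$ is even, $2K$-periodic and holomorphic in the strip, the sine cancelling the zeros of ${\rm cn}$. It is bounded near $w={\rm i}K'$, that is at $X=\infty$. Since ${\rm dn}^2w=1-\tau X$, it is $O(|1-\tau X|^{-1/2})$ near $X=1/\tau$. Its coefficients are bounded because $1/\tau>1$.

The factor ${\rm sn}/({\rm cn}\,{\rm dn})$ changes sign under $w\mapsto w+{\rm i}K'$. Hence

$$-{\rm Re}\,e_m(1/y+{\rm i}0)=\cosh(\omega_mK')\,e_m(y).$$

By the reflection property, the coefficient sequence of $e_m$ is an eigenvector of $L$ with eigenvalue $1/(q^m+q^{-m})$.

To expand $c$ on these eigenvectors, we use two classical Fourier series [16, §8.146], the first being the logarithmic derivative of ${\rm sn}$:

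$$\frac{{\rm cn}\,w\;{\rm dn}\,w}{{\rm sn}\,w}=\frac{\pi}{2K}\cot\frac{\pi w}{2K}-\frac{2\pi}{K}\sum_{m\ge1}\frac{q^m\sin\omega_mw}{1+q^m},$$

$$\frac{{\rm cn}\,w}{{\rm sn}\,w}=\frac{\pi}{2K}\cot\frac{\pi w}{2K}-\frac{2\pi}{K}\sum_{m\ge1}\frac{q^{2m}\sin\omega_mw}{1+q^{2m}}.$$

Subtracting the first from the second and multiplying by ${\rm sn}/({\rm cn}\,{\rm dn})$, we get

$$\sum_{p\ge1}c_pX^p=\frac1{{\rm dn}\,w}-1=\frac{2\pi}{K}\sum_{m\ge1}\frac{1-q^m}{1+q^m}\;\frac{e_m(X)}{q^m+q^{-m}}.\tag{4.5}$$

The series converges locally uniformly in $\Omega$, hence uniformly for $|X|\le1$. Its coefficient sequences thus converge in the supremum norm, and we may apply $(1\mp nL)^{-1}$ term by term:

$$\sum_{p\ge1}P_p^\pm X^p=\frac{2\pi}{K}\sum_{m\ge1}\frac{1-q^m}{1+q^m}\;\frac{e_m(X)}{q^m+q^{-m}\mp n}.\tag{4.6}$$

With (3.9) and (3.11), this gives $F_p^{\rm loop}$, $p\geq3$, in closed parametric form. In particular,

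$$P_1^\pm=\frac{2\pi Z_1^\pm}{\tau K},\qquad P_2^\pm=\frac{\pi\big(4(1+\tau^2)Z_1^\pm-Z_3^\pm\big)}{3\tau^2K},\qquad Z_j^\pm=\sum_{m\ge1}\frac{1-q^m}{1+q^m}\;\frac{\omega_m^j}{q^m+q^{-m}\mp n}.\tag{4.7}$$

By Section 3.3, the part $r>r^*$ of the critical line is

$$r=\frac{P_1^+}{2P_2^+},\qquad h=\frac{P_1^--rP_2^-}{2},\qquad g=rh,\qquad0<\tau<1.\tag{4.8}$$

As $\tau\to0$, one iteration of (3.2) gives

$$g=\frac1{12}-\frac{n\tau^2}{288}+O(\tau^4),\qquad h=\frac\tau8-\frac{n\tau^3}{384}+O(\tau^5).$$

This agrees with the expansion found in [3] from theta functions. The line thus ends at the critical point $(1/12,0)$ of loopless quadrangulations.

### 4.4. Phase diagram

Let $0<h\le h_c(r)$ and $\tau=\tau(h)$. Expanding the denominators in (3.11), and using $0<P_p^-\le P_p^+$, we obtain

$$f_p=\big(P_1^+-2rP_2^+\big)\frac{P_p^-}{2p}+\big(4rP_2^--P_1^-+O(1/p)\big)\frac{P_p^+}{2p^2}.\tag{4.9}$$

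The first coefficient is positive if $r<\rho(\tau)$. If $r=\rho(\tau)$ it vanishes, and then $4rP_2^--P_1^-=W_{12}/P_2^+>0$. The orders of $P_p^\pm$ are given by (3.7) and (4.2). Up to a positive constant, the four cases are as follows.

| parameters | $\tau$ | first coefficient | leading term |
|---|---|---|---|
| $h<h_c$ | $<1$ | $>0$ | $P_p^-/p$, of order $\tau^pp^{-3/2}$ |
| $h=h_c$, $r>r^*$ | $<1$ | $0$ | $P_p^+/p^2$, of order $\tau^pp^{-5/2}$ |
| $h=h_c$, $r<r^*$ | $1$ | $>0$ | $P_p^-/p$, of order $p^{-(2-b)}$ |
| $h=h_c$, $r=r^*$ | $1$ | $0$ | $P_p^+/p^2$, of order $p^{-(2+b)}$ |

Since $F_p^{\rm loop}=h^{-p-1}f_p$, this proves (1.1) with $\mathcal A=\tau/h$ and the announced exponents.

For $u=1$, the gasket weights (2.1) behave as $g_k\sim nC(\tau h)^kk^{-a}$. In a rooted map drawn with these weights, the root face has degree $2k$ with probability proportional to

$$g_kF_k\sim nC^2\,\tau^{2k}k^{-2a}.$$

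This is a power law exactly when $\tau=1$, that is in the dense and dilute phases.

We end with the shape of the critical line. For $r\neq r^*$, either $\tau_c$ is locally constant or $H'(\tau_c)=0$. Hence $h_c'(r)=-P_2^-(\tau_c)/2$, which is continuous at $r^*$. The second derivative vanishes for $r<r^*$. For $r>r^*$, (3.3) and (3.6) give

$$h_c''(r)=\frac{2(P_2^+)^3}{N^4W_{12}},$$

which tends to $0$ as $r\downarrow r^*$. So $h_c$ is of class $C^2$.

By (3.2), $P_p^+/c_p$ increases with $p$ and $P_p^-/c_p$ decreases. At $\tau=\tau_c$ we deduce

$$2r\le \frac{P_1^+}{P_2^+}<\frac{c_1}{c_2}<\frac{P_1^-}{P_2^-},\qquad\text{so that}\qquad \frac{d(rh_c)}{dr}=\frac{P_1^--2rP_2^-}{2}>0.$$

Thus $g$ increases along the critical line. The dense phase is $0\le g<g^*$ and the generic critical phase is $g^*<g<1/12$. This completes the proof of the first statement of Section 1.3.

## 5. Non-rigid loops

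We now prove the second statement, with $u=1$.

### 5.1. Consequences of the bipartite map formula

The $g_k$ in (2.1) are finite, because $g_k\le F_k$, and at least one $g_k$ with $k\ge2$ is positive. Let us fix them and let the vertex weight increase from $0$ to $1$ in (2.2). Since $F_1$ is finite, $R(u)$ is finite for $u<1$. It stays bounded because $R\ge\varphi(R)$, so $R=R(1)$ is finite. The inverse function of $R(u)$ is $x-\varphi(x)$, which must be increasing on $[0,R]$. Hence $\varphi'(R)\le1$.

It follows that $\sum_kkg_kc_k$ converges, that $\delta:=\sum_kks_kc_k=2R(1-\varphi'(R))$ is non-negative, and that (2.3) holds numerically. We rewrite it as

$$F_p=\frac{c_p}{2(p+1)}\Big(\delta+\sum_{k\ge2}g_kc_k\,\frac{k(k-1)}{p+k}\Big),\qquad c_p\sim\frac{(4R)^p}{\sqrt{\pi p}}.\tag{5.1}$$

As $p\to\infty$, the sum tends to $0$, while $p$ times the sum increases to $\sum_kk(k-1)g_kc_k>0$. So (1.1) forces $\mathcal A=4R$ and $3/2\le a\le5/2$. From now on we assume $3/2<a<5/2$. Then

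$$\delta=0,\qquad\sum_kk\,g_kc_k<\infty,\qquad\sum_kk^2g_kc_k=\infty.\tag{5.2}$$

### 5.2. Asymptotic self-consistency

Give a weight $x$ to each outer side of a ring and $y$ to each inner side. The three kinds of squares then have weights $h_1xy$, $h_2x^2$ and $h_2y^2$. A marked ring consists of the square carrying the mark, followed by an arbitrary sequence of squares. The generating function of marked rings is therefore

$$\frac{h_1xy+2h_2x^2}{\Delta}=-x\,\partial_x\log\Delta,\qquad\Delta=1-h_1xy-h_2x^2-h_2y^2.$$

For $y>0$ with $h_2y^2<1$, we factor $\Delta=(1-h_2y^2)(1-\mu x)(1-\tilde\mu x)$, where $\mu=\mu(y)>0$ and $-\mu\le\tilde\mu\le0$. We have $\tilde\mu=-\mu$ exactly when $h_1=0$. Extracting the coefficient of $x^{2k}$ gives

$$\sum_{k'\ge0}A_{k,k'}y^{2k'}=\mu^{2k}+\tilde\mu^{2k}\sim\varepsilon\,\mu^{2k}\qquad(k\to\infty),\tag{5.3}$$

where $\varepsilon=1$ if $h_1>0$ and $\varepsilon=2$ if $h_1=0$.

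We take $y=\sqrt{\mathcal A}$. The condition $h_2y^2<1$ holds, for otherwise the bound $A_{3,k'}\ge\binom{k'+2}{2}h_2^{k'+3}$ would make $g_3$ infinite.

Let $J_k$ be a random integer with $\mathbf P(J_k=k')$ proportional to $A_{k,k'}y^{2k'}$. By (5.3), for small real $t$,

$$\mathbf E\,e^{tJ_k}\le2\Big(\frac{\mu(ye^{t/2})}{\mu(y)}\Big)^{2k}.$$

Set $m=y\mu'(y)/\mu(y)>0$. By Chernoff's bound, $\mathbf P(|J_k/k-m|>\eta)$ is exponentially small in $k$ for each $\eta>0$. The sequence $F_{k'}y^{-2k'}$ is bounded and equivalent to $Ck'^{-a}$. Hence (2.1) gives, for $k>2$ and $k\to\infty$,

$$g_k=n\,(\mu^{2k}+\tilde\mu^{2k})\;\mathbf E\big[F_{J_k}y^{-2J_k}\big]\sim\varepsilon nC\,\mu^{2k}(mk)^{-a}.$$

Thus $g_kc_k$ is of order $(\mu y)^{2k}k^{-a-1/2}$, and (5.2) forces $\mu y=1$. This means that the curve $\Delta=0$, given by $x=1/\mu(y)$, meets the diagonal at $y$. We conclude that $\mathcal A=y^2=1/(h_1+2h_2)$. The curve is symmetric in $x$ and $y$, so its slope on the diagonal is $-1$, which says that $m=1$.

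We may now insert $g_kc_k\sim\varepsilon nC\,k^{-a-1/2}/\sqrt\pi$ into (5.1). A Riemann sum gives

$$F_p\sim\frac{\varepsilon nC}{2\pi}\,\mathcal A^pp^{-a}\int_0^\infty\frac{t^{3/2-a}}{1+t}\,dt=\frac{\varepsilon n}{2\sin\pi(a-3/2)}\;C\,\mathcal A^pp^{-a}.$$

Comparison with (1.1) yields (1.4).

## 6. Conclusion

The rigid loop model is governed by the pair $P^\pm$. The sequence $P^-$ gives the weight $h$ as a function of $\tau$, and $P^+$ gives the derivative of the partition function. The four phases arise from two independent alternatives: whether $\tau$ has reached $1$, and whether the first coefficient in (4.9) vanishes.

The same argument covers unvisited faces of degrees $4,6,\dots,2d$ with weights $r_kh^{k-1}$, where $r_k\geq0$. One takes $\sigma=(1,-r_2,\dots,-r_d,0,\dots)$ in (3.8) and finds

$$h=\frac12\sum_k\sigma_kP_k^-,\qquad f_p=\sum_k\frac{k\,\sigma_kW_{kp}}{2(p^2-k^2)}\qquad(p>d).$$

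The first coefficient in (4.9) becomes $P_1^+-\sum_kkr_kP_k^+$. It vanishes at most once on $(0,1]$, since $W_{1k}>0$ makes each ratio $P_k^+/P_1^+$ increasing. Where it vanishes, the second coefficient is $\sum_kkr_kW_{1k}/P_1^+>0$. The same four exponents follow.

We have not revisited the higher-order local expansions of the generic critical line in [3], nor the other variants of the model discussed there.
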